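\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pe}{P_e}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
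\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.}

\title{Finite-Size BER Analysis of the Box Relaxation\\ for BPSK Signal Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the box relaxation for recovering $\x_0\in\{\pm1\}^n$ from $m$ measurements $\y=\A\x_0+\z$ with Gaussian channel and noise. Its bit error probability $\Pe$ is known to converge to $Q(1/\tau_*)$ when the SNR and $m/n>1/2$ are fixed. We find the exact law of the relaxed solution, on the event that it is unique, for every $m$, $n$ and SNR. From it we derive a closed-form correction to $Q(1/\tau_*)$. For $m/n\ge1+\epsilon$ the corrected formula has \emph{relative} error $O(1/m)$, uniformly over \emph{all} SNR. The uncorrected formula is accurate for $\SNR=o(\sqrt n)$ and fails at the scale $\sqrt n$. We also prove a local central limit theorem for the number of bit errors, with explicit variance and optimal rate, which confirms a prediction of Hu and Lu. Finally, we bound the distance to independence of the errors of any set of bits, and we extend the theory below $m/n=1/2$, down to the threshold where the solution stops being unique.
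\end{abstract}

\section{Introduction}

Detecting a BPSK vector from noisy linear measurements is a basic task of a massive MIMO receiver. Maximum-likelihood detection is a search over $\{\pm1\}^n$, so receivers use cheaper substitutes. A standard one is the box relaxation, which solves least squares over $[-1,1]^n$ and keeps the signs.

Thrampoulidis, Abbasi, Xu and Hassibi \cite{TAXH} found the limit of its bit error probability for fixed SNR and fixed $m/n>1/2$, using the Convex Gaussian Min-max Theorem (CGMT). The journal version \cite{TXH} adds the limiting empirical law of the solution and the asymptotic independence of any fixed number of errors. Hu and Lu \cite{HL} allowed the SNR to grow up to order $\log^2n$. By a leave-one-out argument they showed that the number of errors is Poisson, up to $n^{-1/5}\operatorname{polylog}n$ in total variation, when its predicted mean is $O(\sqrt{\log n})$. They expected that the limit on the SNR can be removed, and that the fluctuations are Gaussian at fixed SNR \cite[Remark~1]{HL}. To our knowledge these remain the sharpest results for this decoder; see also the account in \cite{Pap}, which analyzes a different one. In this paper we replace comparison inequalities and leave-one-out approximations by an identity that holds in every dimension.

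The model is set up below. Section~\ref{sec:result} states and discusses the results, Section~\ref{sec:proof} proves them, and Section~\ref{sec:conc} says what remains open.

\subsection{Setup}

We observe $\y=\A\x_0+\z\in\R^m$, where $\x_0\in\{\pm1\}^n$ is arbitrary. The known matrix $\A$ has iid $\Nn(0,1/n)$ entries, and the independent noise $\z$ has iid $\Nn(0,\sigma^2)$ entries. We write $\SNR=1/\sigma^2\in(0,\infty)$ and $\delta=m/n$. Both may depend on $n$.

\head{Box Relaxation Optimization} The decoder (BRO) computes
\begin{equation}\label{eq:algo}
\hat\x\in\arg\min_{\x\in[-1,1]^n}\|\y-\A\x\|_2,\qquad \x^*=\operatorname{sign}(\hat\x).
\end{equation}
Let $\Uc$ be the event that the minimizer is unique. It has probability one if $m\ge n$. Outside $\Uc$, any measurable choice of minimizer is allowed.

\head{Bit error probability} Let $N=\#\{i:x_i^*\ne x_{0,i}\}$. The bit error rate is $N/n$, and $\Pe=\E N/n$.

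\section{Main Result}\label{sec:result}

Let $\varphi_s$ be the $\Nn(0,s)$ density, $\varphi=\varphi_1$, and $Q$ the standard normal tail. For $h\sim\Nn(0,1)$ and $a>0$ put
\[
\mu(a)=\delta-a^2\sigma^2-\E\min(h_+,2a)^2 .
\]
This function decreases strictly from $\delta$ to $-\infty$. Call its zero $a_*=1/\tau_*$. Then $\tau_*$ is the parameter of \cite{TAXH}.\footnote{The equation $\mu(1/\tau)=0$ is the optimality condition for $\frac\tau2(\delta-\frac12)+\frac{\sigma^2}{2\tau}+\frac\tau2\int_{2/\tau}^\infty(h-\frac2\tau)^2\varphi(h)\dd h$. This is the form used in \cite{TXH,HL}; two signs are misprinted in \cite{TAXH}.} Define
\[
q=Q(1/\tau_*),\qquad \Lambda=1+a_*^2\le 1+\delta\,\SNR,\qquad \nu=\delta-\tfrac12+Q(2a_*).
\]
For $\delta>1/2$ and $D>0$, the correction factor $\Xi$ is given by
\begin{gather}
\rho=\Big(1+\frac{\SNR}{n}\Big)^{-1/2},\qquad D=m-\frac{n-1}{1+\rho},\notag\\
\Xi=\sqrt{\frac{m-n/2}{D}}\;e^{(\delta-1/2)\SNR/2}\,\rho^{m-n}\Big(\frac{1+\rho}{2}\Big)^{n-1}.\label{eq:Xi}
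\end{gather}

\begin{thm}[$\Pe$ of the BRO]\label{thm:main}
For every $\epsilon>0$ there is a constant $C$ such that the following holds for all $m\ge C$, all $n$ and all $\SNR$.
\begin{enumerate}
\item[(a)] If $\delta\ge\frac12+\epsilon$ and $D\ge\max\{\epsilon(n-m),\,C\log m\}$, then
\[
\left|\frac{\Pe}{\Xi\cdot Q(1/\tau_*)}-1\right|\le\frac CD .
\]
\item[(b)] If $\nu\ge\epsilon$ and $\Lambda^2\le m$, then $\big|\Pe/Q(1/\tau_*)-1\big|\le C\Lambda^2/m$.
\end{enumerate}
Both bounds also hold for the error probability of each single bit.
\end{thm}

To describe the fluctuations of $N$, put $T_a(h)=2a(h-2a)_+-\ind{0<h<2a}$ and
\begin{equation}\label{eq:s}
\theta=\frac{\varphi(a_*)}{2a_*(\sigma^2+4Q(2a_*))},\qquad
s^2=\Var\big(\ind{h>a_*}-\theta\,T_{a_*}(h)\big)+\theta^2(\nu+a_*^2\sigma^2).
\end{equation}

\begin{thm}[Joint law of the errors]\label{thm:joint}
For every $\epsilon>0$ there is a constant $C$ such that the following holds whenever $m\ge C$ and $\nu\ge\epsilon$.
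\begin{enumerate}
\item[(a)] If $\Lambda^2\le m$, the error indicators of any $k\le n$ given bits are within total variation distance $C\Lambda^2q\,k/m$ of $k$ iid Bernoulli$(q)$ variables.
\item[(b)] If $\lambda:=nq\ge1$, then $q/C\le s^2\le Cq$ and
\[
\sum_{j\in\mathbb Z}\big|\Pro(N=j)-\varphi_{ns^2}(j-\lambda)\big|\le\frac{C}{\sqrt\lambda}.
\]
\end{enumerate}
\end{thm}

\begin{prop}[Uniqueness threshold]\label{prop:unique}
Fix $\delta$ and $\SNR$, and let $n\to\infty$. If $\nu>0$, then $\Pro(\Uc)\to1$. If $\nu<0$, then $\Pro(\Uc)\to0$ exponentially fast.
\end{prop}

\subsection{Remarks}

\head{Range of SNR} If $\delta\ge1+\epsilon$, then $D\ge m-n$, so Theorem~\ref{thm:main}(a) holds at every SNR with error $O(1/m)$. If $m=n$, then $D\ge n\rho/2$, so it holds up to SNR of order $n^3/\log^2n$, and the error is $O(1/n)$ for $\SNR=O(n)$. For fixed $\delta\in(\frac12,1)$ it holds, with error $O(1/n)$, for $\SNR\le\gamma n$ and any fixed $\gamma<(2\delta-1)/(1-\delta)^2$. For all $m\ge n$ and all SNR, equation \eqref{eq:exactPe} below gives $\Pe$ exactly, as a double integral.

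\head{Range of $\delta$} The condition $\nu>0$ is automatic for $\delta\ge\frac12$. For $\delta<\frac12$, let $u=Q^{-1}(\frac12-\delta)$. Then $\nu>0$ means $\mu(u/2)<0$, that is,
\[
1/\SNR>4\big(\varphi(u)/u-Q(u)\big).
\]
When the reverse inequality holds, Proposition~\ref{prop:unique} shows that \eqref{eq:algo} typically does not determine $\hat\x$.

\head{$\Pe$ at high SNR} For $\delta\ge\frac12+\epsilon$ and small $\SNR/n$, expanding \eqref{eq:Xi} with $\frac{1+\rho}{2}=\sqrt\rho\cosh(\frac12\log\rho)$ gives
\begin{equation}\label{eq:logXi}
\log\Xi=\frac{8\delta-3}{32}\cdot\frac{\SNR^2}{n}+O\Big(\frac1m+\frac{\SNR}{n}+\frac{\delta\,\SNR^3}{n^2}\Big).
\end{equation}
So if $\delta>\frac12$ is fixed and $\SNR/\sqrt n\to\gamma\in[0,\infty)$, then
\[
\Pe/Q(1/\tau_*)\longrightarrow e^{(8\delta-3)\gamma^2/32}.
\]
In particular, the factor $\Lambda^2$ in Theorem~\ref{thm:main}(b) cannot be replaced by a smaller power of $\Lambda$.

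\head{Comparison to the Poisson law} The distance between $\Bin(n,q)$ and Poisson$(nq)$ is at most $q$ \cite{BH}. So Theorem~\ref{thm:joint}(a) with $k=n$ gives
\[
d_{\rm TV}\big(N,\mathrm{Poisson}(nq)\big)=O\big(q\log^2(1/q)\big).
\]
This vanishes as soon as $q\to0$, however large $nq$ is. Under the assumptions of \cite[Theorem~1]{HL} it is $O(n^{-1}\log^{5/2}n)$, in place of $n^{-1/5}\operatorname{polylog}n$.

\head{Fluctuations at fixed SNR} For fixed $\delta$ and $\SNR$ with $\nu>0$, Theorem~\ref{thm:joint}(b) gives $\sqrt n\,(N/n-q)\Rightarrow\Nn(0,s^2)$. The Kolmogorov distance is $O(n^{-1/2})$, which is optimal because $N$ is an integer. By part (a), any $o(n)$ errors are asymptotically independent. All $n$ of them are not, unless $s^2=q(1-q)$. At large fixed SNR we have $s^2>q(1-q)$, since $\ind{h>a_*}$ and $T_{a_*}(h)$ are then negatively correlated.

\section{Proof}\label{sec:proof}

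For a vector argument, $\varphi$ denotes the standard Gaussian density of that dimension. We write $\chi_r$ for a chi variable with $r$ degrees of freedom, independent of everything else given $r$.

\head{The error vector} Put $v=n\sigma^2$, $w_i=1-x_{0,i}x_i$, $\G=-\sqrt n\,\A\operatorname{diag}(\x_0)$ and $\xib=\sqrt n\,\z$. Then \eqref{eq:algo} becomes
\begin{equation}\label{eq:w}
\hat\w\in\arg\min_{\w\in[0,2]^n}\|\xib-\G\w\|.
\end{equation}
The columns $\g_i$ of $\G$ are iid $\Nn(0,\mathbf I)$, and $\xib\sim\Nn(0,v\mathbf I)$. Bit $i$ is wrong if $\hat w_i>1$ and right if $\hat w_i<1$.

\head{The exact law} Let $\h\sim\Nn(0,\mathbf I_n)$. Let $\Gamma_d$ be the sum of the first $d$ terms of an independent sequence of iid unit exponentials, with $\Gamma_d=0$ for $d\le0$. For $a>0$ define
\begin{gather*}
d_a=m-\#\{i:0<h_i<2a\},\qquad V_a=v+4\,\#\{i:h_i\ge2a\},\qquad S_a=\sum_i(h_i-2a)_+,\\
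X_a=\Gamma_{d_a}+2aS_a-a^2v,\qquad W_a=2a^2V_a\,\varphi_{a^2v}(X_a)\,\ind{d_a\ge1\text{ or }m=n}.
\end{gather*}
Let $\Pi$ clip each coordinate to $[0,2]$.

\begin{thm}[Exact law]\label{thm:exact}
For all $m,n\ge1$, $v>0$ and measurable $f\ge0$,
\[
\E[f(\hat\w);\Uc]=\int_0^\infty\E\big[f(\Pi(\h/a))\,W_a\big]\frac{\dd a}{a}.
\]
\end{thm}

The proof splits the box into its faces, as is classical for Gaussian projections onto cones \cite{Kudo} and for noiseless recovery \cite{DT,Sto}. Changing variables through the optimality conditions is also the idea of estimator augmentation for a fixed design \cite{Zhou}. The point here is that, after averaging over $\G$, the faces recombine into a single iid vector $\h$.

\begin{proof}
A point of the box partitions the indices into $I_0=\{i:w_i=0\}$, $F=\{i:0<w_i<2\}$ and $I_2=\{i:w_i=2\}$. Given a partition, put $d=m-|F|$, $V=v+4|I_2|$ and $\xib'=\xib-2\sum_{i\in I_2}\g_i$. Call the partition \emph{admissible} if $d\ge1$ or $m=n$. For an admissible partition set
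\[
\w_F=(\G_F^T\G_F)^{-1}\G_F^T\xib',\qquad \rb=\xib'-\G_F\w_F,\qquad R=\|\rb\|,\qquad u_i=\g_i^T\rb/R\quad(i\notin F).
\]
Let $\mathcal E$ be the event that $\w_F\in(0,2)^F$, that $u_i<0$ on $I_0$, and that $u_i>0$ on $I_2$. For $d\ge1$ we show below that $(R,\ub)$ has a density. Hence $R$ and all $u_i$ are almost surely nonzero.

On $\mathcal E$ the corresponding point satisfies the optimality conditions of \eqref{eq:w}. Every minimizer has the same residual, so it agrees with this point on $I_0\cup I_2$, and then on $F$. Thus $\mathcal E\subset\Uc$. Conversely, take an extreme point of the set of minimizers. Its matrix $\G_F$ is injective, so $|F|\le m$. If its partition is admissible, then $\mathcal E$ occurs. Otherwise $|F|=m<n$ and the residual is zero. A small inward move of a coordinate outside $F$ can then be compensated within $F$, so $\Uc$ fails. Up to null sets, $\Uc$ is therefore the disjoint union of the events $\mathcal E$. For $m<n$ it is also the event that the residual is nonzero.

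Fix a partition with $d\ge1$ and condition on $\G_F$. The vector $\w_F$ depends on the components of $\xib$ and $(\g_i)_{i\notin F}$ in the range of $\G_F$. The pair $(R,\ub)$ depends on their components in the $d$-dimensional orthogonal complement, and its law does not depend on $\G_F$. So $\w_F$ and $(R,\ub)$ are independent.

Given $\G_F$, we have $\w_F\sim\Nn(0,V(\G_F^T\G_F)^{-1})$. For a unit vector $\eb$, the variable $1/\eb^T(\G_F^T\G_F)^{-1}\eb$ is distributed as the squared distance from one column to the span of the others, that is, as $\chi_{d+1}^2$. Comparing one-dimensional projections shows that $\w_F$ has the law of $\h_F/a$ with $a=\chi_{d+1}/\sqrt V$. Its density is therefore
\begin{equation}\label{eq:primal}
\int_0^\infty a^{|F|}\varphi(a\w_F)\,\frac{V^{(d+1)/2}a^de^{-a^2V/2}}{2^{(d-1)/2}\,\Gamma(\frac{d+1}2)}\,\dd a .
\end{equation}

Now work in the complement $\R^d$. Change variables from $\xib$ to $\rb=R\eb$, with $\eb$ a unit vector, and write $\g_i=u_i\eb+\g_i^\perp$. The component of $\xib$ along $\eb$ is $R+2S$, where $S=\sum_{i\in I_2}u_i$. Integrating out the $\g_i^\perp$ gives the $\Nn(0,V\mathbf I_{d-1})$ density at zero. After integrating out $\eb$, the density of $(R,\ub)$ is
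\begin{equation}\label{eq:dual}
\frac{2\pi^{d/2}}{\Gamma(\frac d2)}\,R^{d-1}(2\pi V)^{-(d-1)/2}\,\varphi(\ub)\,\varphi_v(R+2S).
\end{equation}
Since $\Gamma(\frac d2)\Gamma(\frac{d+1}2)=2^{1-d}\sqrt\pi\,(d-1)!$, the product of \eqref{eq:dual} and the integrand of \eqref{eq:primal} is
\[
2V\,\frac{a^dR^{d-1}}{(d-1)!}\;a^{|F|}\,e^{-a^2V/2}\varphi(a\w_F)\varphi(\ub)\varphi_v(R+2S).
\]
Substitute $h_i=u_i$ on $I_0$, $h_i=aw_i$ on $F$, and $h_i=2a+u_i$ on $I_2$. The Jacobian absorbs $a^{|F|}$, and $\mathcal E$ becomes the event that $\Pi(\h/a)$ has the given partition. Completing squares gives
\[
e^{-a^2V/2}\varphi(a\w_F)\varphi(\ub)\varphi_v(R+2S)=e^{-aR}\varphi(\h)\,\varphi_v(R+2S-av).
\]
Now $a^dR^{d-1}e^{-aR}/(d-1)!$ is the density of $\Gamma_d/a$, and $2V\varphi_v(X_a/a)=W_a/a$. This proves the identity on $\mathcal E$.

If $d=0$ and $m=n$, only \eqref{eq:primal} is needed. Its fraction equals $2v\varphi_v(av)$, which is again $W_a/a$. Summing over the admissible partitions ends the proof.
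\end{proof}

In particular, almost surely on $\Uc$ no coordinate $\hat w_i$ equals $1$.

\head{The Fourier form} Put $e_\omega(h)=(1-\ii\omega)^{\ind{0<h<2a}}e^{2\ii\omega a(h-2a)_+}$. Since $\E e^{\ii\omega\Gamma_d}=(1-\ii\omega)^{-d}$, Fourier inversion of $\varphi_{a^2v}$ gives
\begin{equation}\label{eq:fourier}
\E[W_a\mid\h]=\ind{d_a\ge1\text{ or }m=n}\,\frac{a^2V_a}{\pi}\int_\R\frac{e^{-a^2v(\ii\omega+\omega^2/2)}}{(1-\ii\omega)^m}\prod_{i=1}^ne_\omega(h_i)\,\dd\omega .
\end{equation}
We will use three averages:
\begin{align*}
Y&=\E[e_\omega(h);h\ge2a]=\int_0^\infty e^{2\ii\omega au}\varphi(2a+u)\,\dd u,\\
M_+&=\E[e_\omega(h);h>a]=(1-\ii\omega)(Q(a)-Q(2a))+Y,\\
M&=\E\,e_\omega(h)=\tfrac12+(1-\ii\omega)(\tfrac12-Q(2a))+Y.
\end{align*}
For $m\ge n$ the indicator in \eqref{eq:fourier} equals one. Taking $f=\ind{w_1>1}$ then yields the exact formula
\begin{equation}\label{eq:exactPe}
\Pe=\int_0^\infty\frac a\pi\int_\R\frac{e^{-a^2v(\ii\omega+\omega^2/2)}}{(1-\ii\omega)^m}\Big[(vM_++4Y)M^{n-1}+4(n-1)M_+YM^{n-2}\Big]\dd\omega\,\dd a .
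\end{equation}

\head{Localizing the scale} The function $\Psi(a)=X_a/a$ is decreasing and has finitely many jumps. Outside finitely many points, $\Psi'\le-V_a$. Hence $W_a/a\le-2\Psi'\varphi_v(\Psi)$. It follows that $\int_0^\infty W_a\,\dd a/a\le2$. It also follows that, for an independent $g\sim\Nn(0,1)$ and any $a'>0$,
\begin{equation}\label{eq:dom}
\int_{a'}^\infty\E W_a\frac{\dd a}a\le2\,\Pro(X_{a'}\ge a'\sqrt v\,g),\qquad
\int_0^{a'}\E W_a\frac{\dd a}a\le2\,\Pro(X_{a'}\le a'\sqrt v\,g).
\end{equation}
Integration by parts gives $\E T_a(h)=-\E\min(h_+,2a)^2$. Therefore
\begin{equation}\label{eq:X}
X_a=n\mu(a)+\sum_i\big(T_a(h_i)-\E T_a\big)+(\Gamma_{d_a}-d_a),\qquad na\mu'(a)=-2a^2\big(v+4nQ(2a)\big).
\end{equation}
The variables $T_a(h)$ are sub-exponential uniformly in $a$, because $T_a\ge-1$ and $\Pro(T_a>x)=Q(2a+\frac x{2a})\le e^{-2x}$ for $x>0$.

This already proves the second half of Proposition~\ref{prop:unique}. If $\nu<0$, then $m<n$, and we can fix $a'<a_*$ with $\E d_{a'}/n=\delta-\frac12+Q(2a')<0$. Except with exponentially small probability, $d_{a'}\le0$, and then $W_a=0$ for all $a\ge a'$. Moreover $X_{a'}\ge2a'S_{a'}-a'^2v$, whose mean $n\mu(a')-\E d_{a'}$ is a positive multiple of $n$. By Bernstein's inequality and \eqref{eq:dom}, the range $a<a'$ also contributes an exponentially small amount to $\Pro(\Uc)$.

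\emph{From now on $\nu\ge\epsilon$ and $m$ is large. The constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, depend only on $\epsilon$.} The equation $\mu(a_*)=0$ says that $a_*^2\sigma^2=\nu+2a_*\E(h-2a_*)_+$. Also $\nu\le\delta\le\nu+\frac12$. Thus
\[
n\le Cm,\qquad cm\le n\nu\le a_*^2v\le m .
\]
We use the variables
\[
a=a_*e^t,\qquad t=x/\sqrt m,\qquad L=(\log m)^{3/4}.
\]
Note that $e^{CL}=m^{o(1)}$, while $e^{-cL^2}$ decays faster than every power of $m$. At $x=\pm L$ we have $\mp n\mu(a)\ge cL\sqrt m$ and $\E d_a\ge cm$. So $1\le d_a\le m$ except with probability $e^{-cm}$. Bernstein's inequality, applied to the random terms of \eqref{eq:X}, and \eqref{eq:dom} give
\begin{equation}\label{eq:tail}
\int_{|t|>L/\sqrt m}\E W_a\,\dd t\le Ce^{-cL^2}.
\end{equation}

\head{Expanding the weight} Fix $0\le j\le k\le n$ and put $y=j-kq$. Let $\pi_j$ be the probability that $\Uc$ holds and that $k$ given bits show a given pattern with $j$ errors. Let $\E^j$ denote expectation with $h_1,\dots,h_j$ conditioned to exceed $a$, and $h_{j+1},\dots,h_k$ conditioned to be below $a$. By Theorem~\ref{thm:exact},
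\begin{equation}\label{eq:pattern}
\pi_j=\int_\R Q(a)^j(1-Q(a))^{k-j}\,p_j(x)\,\dd x,\qquad p_j(x):=m^{-1/2}\,\E^jW_a\ge0 .
\end{equation}
Put $\Delta(a)=\E[T_a\mid h>a]-\E[T_a\mid h<a]$ and
\begin{gather*}
\Delta=\Delta(a_*),\qquad \alpha=a_*\varphi(a_*),\qquad b=y\Delta/\sqrt m,\\
\beta=\frac{2a_*^2}{m}\big(v+4nQ(2a_*)\big),\qquad \kappa=\nu+a_*^2\sigma^2+\Var T_{a_*}.
\end{gather*}
Then $\beta\asymp1$, $\Delta=O(1)$ and $\alpha\le\min(1,2\Lambda q)$.

Let $M_i=\E^je_\omega(h_i)$ and $Y_i=\E^j[e_\omega(h_i);h_i\ge2a]$. According to the type of $i$, the pair $(M_i,Y_i)$ equals
\[
\Big(\frac{M_+}{Q(a)},\frac{Y}{Q(a)}\Big),\qquad\Big(1-\ii\omega\,\frac{1/2-Q(a)}{1-Q(a)},\;0\Big),\qquad\text{or}\qquad(M,Y).
\]
For $a>0$ and $|\omega|\le1$, each derivative in $(\log a,\omega)$ of $Y$ or of $Q(2a)$ is at most a polynomial in $a$ times $e^{-2a^2}$. Each derivative of $1/Q(a)$ is at most a polynomial times $e^{a^2/2}$. Hence
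\begin{equation}\label{eq:small}
\text{the terms of $M_i$ and $a^2Y_i$ that contain $Y$ or $Q(2a)$ are $O(e^{-a^2})$,}
\end{equation}
and so are their derivatives of any fixed order. The remaining terms have bounded derivatives, and $M_i=1$ at $\omega=0$. So, on $|t|\le1$ and $|\omega|\le c$, the functions
\begin{align*}
K(t,\omega)&=-\log(1-\ii\omega)-\frac{a^2v}{m}\Big(\ii\omega+\frac{\omega^2}2\Big)+\frac1m\sum_i\log M_i,\\
B(t,\omega)&=\frac{2a^2}{m}\Big(v+4\sum_i\frac{Y_i}{M_i}\Big)
\end{align*}
and their derivatives up to order five are $O(1)$. Define
\[
\beta'=\ii K_{t\omega}(0,0),\qquad \kappa'=-K_{\omega\omega}(0,0),\qquad B_0=B(0,0).
\]

\begin{lem}\label{lem:exp}
Suppose $\Lambda^2\le m$ and $|y|\le m^{2/3}$. Up to errors $O(|y|/m)$,
\begin{equation}\label{eq:coef}
B_0=\beta,\qquad \beta'=\beta-\frac{k\alpha\Delta}{m},\qquad \kappa'=\frac{n\kappa-kq(1-q)\Delta^2}{m}.
\end{equation}
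Moreover $\kappa'\asymp1$. For $|x|\le L$ and $z=\beta'x-b$,
\begin{equation}\label{eq:edge}
p_j(x)=\varphi_{\kappa'}(z)\Big[B_0+\frac{R_1(x,z)}{\sqrt m}+\frac{R_2(x,z)}{m}\Big]+O(m^{-7/5}).
\end{equation}
Here $R_1$ is an odd polynomial of degree at most $3$, and $R_2$ is a polynomial of degree at most $6$. Their coefficients are fixed polynomials in $1/\kappa'$ and the derivatives of $K$ and $B$ at the origin of order at most four. In particular, they are bounded.
\end{lem}

\begin{proof}
We have $K(t,0)=0$, and differentiation gives
\begin{align*}
mK_\omega(t,0)&=\ii\big[n\mu(a)+(j-kQ(a))\Delta(a)\big],\\
-mK_{\omega\omega}(t,0)&=\E^jd_a+a^2v+\sum_i\Var^jT_a(h_i).
\end{align*}
The first identity and \eqref{eq:X} give $\beta'$, and show that $\sqrt mK_\omega(0,0)=\ii b$. The quantities $\E^jd_{a_*}$, $B_0$ and $\kappa'$ are affine in $j$. At $j=kq$ the two conditional laws of $h$ average to its unconditional law. This gives $B_0$ and, by the law of total variance, $\kappa'$. Since $\Var T_{a_*}\ge q(1-q)\Delta^2$, we get $\kappa'\ge c$.

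Apply $\E^j$ to \eqref{eq:fourier}. When $d_a\ge0$, the integrand has modulus at most $e^{-cm\omega^2}$. Also $a^2V_a\le Cm^{3/2}$. So the range $|\omega|>L/\sqrt m$ contributes $O(m^{-10})$. In the remaining range the integrand has modulus at most $(1+\omega^2)^{n/2}\le e^{CL^2}$, whatever $d_a$ is. Since $\E^jd_a=n\nu+O(n|t|+|y|)\ge cm$, the event $d_a\le0$ has conditional probability at most $e^{-cm}$. So the indicator can be dropped at a cost $O(m^{-10})$. With $\omega=\zeta/\sqrt m$, independence gives
\[
p_j(x)=\frac1{2\pi}\int_{-L}^LB(t,\omega)\,e^{mK(t,\omega)}\dd\zeta+O(m^{-10}).
\]
By Taylor's theorem,
\begin{align*}
mK&=-\ii z\zeta-\tfrac12\kappa'\zeta^2+m^{-1/2}K_3+m^{-1}K_4+O(L^5m^{-3/2}),\\
B&=B_0+m^{-1/2}B_1+m^{-1}B_2+O(L^3m^{-3/2}),
\end{align*}
where $K_r$ and $B_r$ are homogeneous of degree $r$ in $(x,\zeta)$. Up to $O(L^9m^{-3/2})$, the integrand is thus
\[
e^{-\ii z\zeta-\kappa'\zeta^2/2}\Big[B_0+\frac{B_1+B_0K_3}{\sqrt m}+\frac{B_2+B_1K_3+B_0(K_4+K_3^2/2)}{m}\Big].
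\]
Extending the integral of this expression to $\R$ costs $O(m^{-10})$. Each power $\zeta^r$ then produces $(\ii\partial_z)^r\varphi_{\kappa'}(z)$, which is $\varphi_{\kappa'}(z)$ times a polynomial of degree $r$ and of the same parity as $r$. This is \eqref{eq:edge}.
\end{proof}

\head{Error patterns} Put $\eta_j=\Lambda^2(1+kq+y^2)/m$. Suppose first that $\eta_j\le c_1$, a small constant. Then Lemma~\ref{lem:exp} applies, $b=O(1)$, and $\beta'\asymp1$. Integrating \eqref{eq:edge} over $|x|\le L$ gives
\begin{equation}\label{eq:mom}
\begin{aligned}
\int p_j&=1+O\Big(\frac{1+|y|+k\alpha}{m}\Big),&\qquad \int x\,p_j&=\frac{e_1}{\sqrt m}+O\Big(\frac{1+|y|}{m}\Big),\\
\int x^2p_j&=e_2+O(b^2+m^{-1/2}),& \int x^2e^{C|x|}p_j&=O(1),
\end{aligned}
\end{equation}
where
\[
e_1=\frac{1}{\beta'^2}\Big(B_0y\Delta+\int_\R zR_1(z/\beta',z)\varphi_{\kappa'}(z)\dd z\Big)=O(1+|y|),\qquad e_2=\frac{B_0\kappa'}{\beta'^3}=O(1).
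\]
In the first integral the leading term is $B_0/\beta'$. The contribution of $R_1$ to it vanishes at $b=0$ by oddness, so it is $O(|b|/\sqrt m)$.

Write $Q(a)^j(1-Q(a))^{k-j}=q^j(1-q)^{k-j}e^{H(t)}$. Then
\[
H'(t)=-(j-kQ(a))\,\frac{a\varphi(a)}{Q(a)(1-Q(a))}.
\]
For $|t|\le1$, the fraction and its $t$-derivative are $O(\Lambda)$, because $\varphi(a)/Q(a)\le1+a$ and $0<(\varphi/Q)'<1$. Also $Q(a)\le qe^{C\Lambda|t|}\le qe^{C|x|}$. Hence $H'(0)=O(\Lambda|y|)$ and $|H''(t)|\le C\Lambda^2(|y|+kq)e^{C|x|}$, so that
\[
H(t)=H'(0)\,x/\sqrt m+O(\eta_jx^2e^{C|x|}).
\]
Restrict \eqref{eq:pattern} to $|x|\le L$, use $e^H\ge1+H$, and apply \eqref{eq:mom}. We obtain
\begin{equation}\label{eq:lower}
\pi_j\ge q^j(1-q)^{k-j}(1-C\eta_j).
\end{equation}
With $C\ge1/c_1$ this is trivial for $\eta_j>c_1$, so it holds for all $j$ and $k$. The case $k=0$ reads $\Pro(\Uc^c)\le C\Lambda^2/m$. This completes the proof of Proposition~\ref{prop:unique}.

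\head{The one-sided problem} Consider \eqref{eq:w} with $[0,\infty)^n$ in place of the box. Call its minimizer $\w^\infty$ and its uniqueness event $\Uc^\infty$, and put $P^\infty=\Pro(w_1^\infty>1,\Uc^\infty)$.

The proof of Theorem~\ref{thm:exact} applies with $I_2=\emptyset$. So, for $\delta\ge\frac12+\epsilon$, do the steps from \eqref{eq:fourier} to \eqref{eq:mom}. The upper threshold $2a$ becomes $\infty$, so $Y$ and $Q(2a)$ are replaced by $0$. The number $a_*$ is replaced by
\[
a_0=\sqrt{(\delta-1/2)\SNR}=\sqrt{(m-n/2)/v}.
\]
Since $(a_*^2-a_0^2)\sigma^2=\E(h_+^2-4a_*^2)_+$, we have
\begin{equation}\label{eq:a0}
0\le\log(a_*/a_0)\le Ce^{-a_*^2}.
\end{equation}

By \eqref{eq:primal} and \eqref{eq:dual}, each admissible $F$ now has probability $2^{-n}$, in agreement with Wendel's theorem \cite{Wendel}. Let $\ell=m-\Bin(n-1,\frac12)$. Summing over $F$ gives, for $r>0$,
\begin{equation}\label{eq:cone}
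\Pro(w_1^\infty>r,\Uc^\infty)=\E\big[Q(r\chi_\ell/\sqrt v);\ \ell\ge2\text{ or }m=n\big],\qquad
\Pro(\Uc^c)\le1-\Pro(\Uc^\infty)\le\Pro(\ell\le1).
\end{equation}
The bound on $\Pro(\Uc^c)$ holds because a zero residual over the box forces a zero residual over the orthant.

\begin{lem}\label{lem:cone}
Under the hypotheses of Theorem~\ref{thm:main}(a),
\[
P^\infty=\Xi\,Q(a_0)\big(1+O(1/D)\big),\qquad \Pro(\ell\le1)=O(P^\infty/m).
\]
If also $a_*^2\ge C_1\log m$, with $C_1=C_1(\epsilon)$ large, then $n\,\Pro(w_1^\infty>2,\Uc^\infty)=O(P^\infty/m)$.
\end{lem}

\begin{proof}
Note that $\rho^2=v/(v+1)$. Let $Z=\E\rho^\ell=\rho^{m-n+1}(\frac{1+\rho}2)^{n-1}$, and let $\tilde\Pro$ be the law tilted by $\rho^\ell/Z$. Under $\tilde\Pro$, the variable $\ell-(m-n+1)$ is $\Bin(n-1,\frac\rho{1+\rho})$, with mean $D+n-1-m\le CD$. So $\ell$ has mean $D$ and variance $O(D)$, and $\tilde\Pro(\ell\le3D/4)\le e^{-cD}$ by Chernoff's bound. We take the constant in $D\ge C\log m$ so large that each term $e^{-cD}$ below is at most $m^{-3}$.

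There is $v_0=v_0(\epsilon)\ge1$ such that
\begin{equation}\label{eq:v0}
D=m-n/2+O(1+n/v)\asymp m\qquad\text{for }v>v_0 .
\end{equation}

Craig's formula \cite{Craig} can be written as
\[
\psi(x):=e^{x/2}Q(\sqrt x)=\frac1\pi\int_0^\infty\frac{e^{-xu^2/2}}{1+u^2}\,\dd u .
\]
We have $\psi(x)\asymp(1+x)^{-1/2}$, and so $x|\psi'(x)|+x^2\psi''(x)\le C\psi(x/2)\le C\psi(x)$. Absorbing $e^{-\chi_\ell^2/2v}$ into the chi-square density gives
\[
\E[Q(\chi_\ell/\sqrt v);\ell\ge2]=Z\,\tilde\E\big[\psi(a_1^2J);\ell\ge2\big],\qquad a_1^2:=\frac{D}{v+1},\quad J:=\frac{\chi_\ell^2}{D}\ind{\ell\ge2}.
\]
Here $\tilde\E J=1+O(me^{-cD})$, $\tilde\E(J-1)^2=O(1/D)$ and $\tilde\Pro(J<\frac12)\le2e^{-cD}$. Also $\psi(a_1^2)\ge c/\sqrt m$. A second-order expansion on $\{J\ge\frac12\}$ shows that the last display equals $Z\psi(a_1^2)(1+O(1/D))$. In particular $P^\infty\ge cZ/\sqrt m$.

The event $\ell\le1$ is impossible unless $m\le n$. In that case $(n-1)\rho\ge D-1\ge1$, and
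\[
\Pro(\ell\le1)\le Z\,\tilde\Pro(\ell\le1)/\rho\le nZe^{-cD}=O(P^\infty/m).
\]
Thus $P^\infty=Z\psi(a_1^2)(1+O(1/D))$.

By the expansion of the Mills ratio, the derivative of $\log(\sqrt x\,\psi(x))$ with respect to $\log x$ is $O(1/(1+x))$. If $v\le v_0$, both $a_0^2$ and $a_1^2$ exceed $cD$. If $v>v_0$, then \eqref{eq:v0} gives $a_1\asymp a_0$ and $\log(a_1/a_0)=O(1/v+1/m)=O((1+a_0^2)/m)$. In both cases $a_1\psi(a_1^2)=a_0\psi(a_0^2)(1+O(1/D))$. The first claim follows, since $Z\psi(a_0^2)\,a_0/a_1=\Xi\,Q(a_0)$.

Finally, $Q(x)\le e^{-x^2/2}$ and \eqref{eq:cone} give
\[
\Pro(w_1^\infty>2,\Uc^\infty)\le Z\,\tilde\E\Big[\Big(\frac{v+1}{v+4}\Big)^{\ell/2};\ell\ge1\Big]\le Z\big(e^{-D/(v+4)}+e^{-cD}\big).
\]
If $v\le v_0$, then $D/(v+4)\ge cD$. Otherwise $D/(v+4)\ge cm/v\ge ca_*^2$. For large $C_1$ the right side is therefore at most $2Zm^{-3}$, which proves the last claim.
\end{proof}

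\head{Proof of Theorem~\ref{thm:main}} Let $P_i$ be the error probability of bit $i$. It suffices to prove the bounds for each $P_i$. We may assume $C_1\ge1$.

\emph{Case 1: $a_*^2\le C_1\log m$.} Then $q\ge m^{-C}$. We first check that $\Pro(\Uc^c)=O(q/m)$. If $\delta\ge\frac12+\frac\epsilon2$, then \eqref{eq:cone} gives $\Pro(\Uc^c)\le e^{-cm}$. Otherwise $Q(2a_*)\ge\epsilon/2$, so $a_*=O(1)$, and \eqref{eq:lower} with $k=0$ suffices.

Take $k=j=1$. For $|x|\le L$,
\[
Q(a)/q=1+q_1t+q_2t^2+O(\Lambda^3|t|^3),\qquad q_1=O(\Lambda),\quad q_2=O(\Lambda^2).
\]
By \eqref{eq:tail}, the range $|x|>L$ contributes $O(q/m)$ to \eqref{eq:pattern}. Since $\Lambda=O(\log m)$, \eqref{eq:mom} yields
\begin{equation}\label{eq:second}
\frac{P_i}{q}=1+\frac{q_1e_1+q_2e_2}{m}+O\Big(\frac1m\Big).
\end{equation}
This proves (b) in this case.

For (a), the same computation gives \eqref{eq:second} for $P^\infty/Q(a_0)$, with the coefficients of the one-sided problem. By \eqref{eq:small} and \eqref{eq:a0}, the values of $y\Delta$ and the derivatives of $K$ and $B$ at the origin differ between the two problems by $O(e^{-a_*^2})$. The numbers $e_1,e_2$ are fixed polynomials in these bounded quantities and in $1/\beta'$, $1/\kappa'$. So they too differ by $O(e^{-a_*^2})$. By \eqref{eq:a0}, the numbers $q_1,q_2$ differ by $O(\Lambda^3e^{-a_*^2})$. Hence $q_1e_1+q_2e_2$ differs by $O(\Lambda^3e^{-a_*^2})=O(1)$. Both ratios are close to one, so
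\begin{equation}\label{eq:compare}
\frac{P_i}{q}=\frac{P^\infty}{Q(a_0)}\big(1+O(1/m)\big).
\end{equation}
Lemma~\ref{lem:cone} and $D\le m$ now give (a).

\emph{Case 2: $a_*^2>C_1\log m$.} Assume the hypotheses of (a). If $\Uc^\infty$ holds and $\w^\infty$ lies in the box, then $\hat\w=\w^\infty$. By \eqref{eq:cone} and Lemma~\ref{lem:cone},
\[
|P_i-P^\infty|\le\Pro(\ell\le1)+n\,\Pro(w_1^\infty>2,\Uc^\infty)=O(P^\infty/m).
\]
By \eqref{eq:a0}, $\log(Q(a_0)/q)=O(\Lambda e^{-a_*^2})$, which is $O(1/m)$ for large $C_1$. So \eqref{eq:compare} holds again, and (a) follows.

For (b), we have $Q(2a_*)\le\epsilon/2$, so $\delta\ge\frac12+\frac\epsilon2$. Also $\SNR/n=1/v=O(\Lambda/m)=O(m^{-1/2})$. By \eqref{eq:v0}, part (a) applies with $\epsilon/4$ in place of $\epsilon$, and $D\asymp m$. Finally \eqref{eq:logXi} gives $\log\Xi=O(\Lambda^2/m)$. \qed

\head{Proof of Theorem~\ref{thm:joint}(a)} Let $P$ be the law of the error pattern $e\in\{0,1\}^k$, let $P_0$ be the Bernoulli law, and let $j=|e|$. By \eqref{eq:lower}, $(P_0(e)-P(e))_+\le C\eta_jP_0(e)$. If $kq\ge1$, summing over $e$ gives
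\[
d_{\rm TV}(P,P_0)\le C\Lambda^2(1+2kq)/m\le C\Lambda^2kq/m .
\]
If $kq<1$, we use instead
\[
d_{\rm TV}(P,P_0)\le\sum_e|e|\,|P(e)-P_0(e)|=2\sum_e|e|\,(P_0(e)-P(e))_++\sum_{i}(P_i-q),
\]
where $i$ runs over the $k$ bits. The first sum on the right is $O(\Lambda^2kq/m)$, because $\E[j(1+kq+y^2)]=O(kq)$ for $j\sim\Bin(k,q)$ with $kq<1$. The second is $O(\Lambda^2kq/m)$ by Theorem~\ref{thm:main}(b). \qed

\head{Proof of Theorem~\ref{thm:joint}(b)} Take $k=n$, so that $y=j-\lambda$. Put
\[
s_0^2=q(1-q),\qquad \gamma=n\alpha/\sqrt m,\qquad \kappa_0=n(\kappa-s_0^2\Delta^2)/m\asymp1 .
\]
Since $\Lambda\sqrt q$ is bounded, $\gamma=O(\sqrt\lambda)$. Consider the Gaussian density on $\R^2$
\[
G(x,y)=\beta\,\varphi_{ns_0^2}(y_1)\,\varphi_{\kappa_0}(z_1),\qquad y_1=y+\gamma x,\quad z_1=\beta x-y_1\Delta/\sqrt m .
\]
The linear map $(x,y/\sqrt\lambda)\mapsto(y_1/\sqrt\lambda,z_1)$ has bounded entries and determinant $-\beta$. So, under $G$, the covariance matrix of $(x,y/\sqrt\lambda)$ has eigenvalues in $[c,C]$. We have $\gamma/(\beta\sqrt m)=\theta$, and hence $y=(1-\theta\Delta)y_1-\theta\sqrt m\,z_1$. The variance of $y$ under $G$ is therefore
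\[
ns_0^2(1-\theta\Delta)^2+\theta^2m\kappa_0=n\big(s_0^2-2\theta s_0^2\Delta+\theta^2\kappa\big)=ns^2,
\]
where the last step uses \eqref{eq:s} and $\operatorname{Cov}(\ind{h>a_*},T_{a_*})=s_0^2\Delta$. In particular $s^2\asymp q$. The remaining claim is now trivial for bounded $\lambda$, so let $\lambda$ be large. Then $q\ge1/n$ and $\Lambda=O(\log m)$.

Put $\Theta=1+|x|+|y|/\sqrt\lambda$, and consider the region $\Theta\le\frac12(\log\lambda)^{3/4}$. There $|x|\le L$, $|y|\le m^{2/3}$ and $0\le j\le n$. Since $nQ(a)=\lambda-\gamma x+O(x^2)$ and $Q(a)\le\frac12$, Stirling's formula gives
\[
\binom njQ(a)^j(1-Q(a))^{n-j}=\varphi_{ns_0^2}(y_1)\big(1+O(\Theta^3/\sqrt\lambda)\big).
\]
By \eqref{eq:coef}, $z=z_1+O(\Theta^2/\sqrt m)$, and $B_0-\beta$ and $\kappa'-\kappa_0$ are $O(\Theta/\sqrt m)$. So \eqref{eq:edge} gives
\[
p_j(x)=\beta\,\varphi_{\kappa_0}(z_1)\big(1+O(\Theta^3/\sqrt m)\big)+O(m^{-7/5}).
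\]
Insert both estimates in $\Pro(N=j)\ge\binom nj\pi_j$, keeping only this region in \eqref{eq:pattern}. We have $\int G(x,y)\dd x=\varphi_{ns^2}(y)$, $G\le C\lambda^{-1/2}e^{-c\Theta^2}$ and $\lambda\le Cm$. Hence
\begin{align*}
&\sum_{j\in\mathbb Z}\big(\varphi_{ns^2}(j-\lambda)-\Pro(N=j)\big)_+\\
&\qquad\le\sum_{j\in\mathbb Z}\int_\R G(x,j-\lambda)\Big(\frac{C\Theta^3}{\sqrt\lambda}+\ind{\Theta>\frac12(\log\lambda)^{3/4}}\Big)\dd x+CLm^{-7/5}\le\frac C{\sqrt\lambda}.
\end{align*}
Finally, $\sum_j\Pro(N=j)=1$ and $\sum_j\varphi_{ns^2}(j-\lambda)=1+O(\lambda^{-1/2})$. So the negative parts obey the same bound. \qed

\section{Discussion and Conclusion}\label{sec:conc}

The CGMT describes the solution of the box relaxation, in the limit, as a clipped Gaussian vector with a deterministic scale $\tau_*$. Theorem~\ref{thm:exact} shows that this picture is exact in every dimension, once the scale is random and the Gaussian vector carries an explicit weight. The weight depends on that vector only through three sums of iid terms. This is why classical expansions give relative errors for very small probabilities, as well as the Poisson and Gaussian laws of the number of errors.

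Some cases remain outside our asymptotic results. We do not treat the critical window $\nu\to0$. For nearly square systems with $m\ge n$ and $D=O(\log m)$, we have the exact integral \eqref{eq:exactPe} but no closed form. For fixed $\delta\in(\frac12,1)$ and SNR beyond $n(2\delta-1)/(1-\delta)^2$, we can no longer neglect the event that the minimizer is not unique, and the rule for choosing $\hat\x$ has to enter the analysis. Finally, the identity relies on rotational invariance, and we make no claim for non-Gaussian channels.

\end{document}
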